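\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{THEOREM}[section]
\newtheorem{prop}[teo]{PROPOSITION}
\newtheorem{lem}[teo]{LEMMA}
\newtheorem{ejem}[teo]{EXAMPLE}
\newtheorem{obser}[teo]{Remark}
\newtheorem{defi}[teo]{DEFINITION}
\newtheorem{coro}[teo]{COROLLARY}
\newenvironment{proof}{\noindent{\sf Proof.} }{\hfill$\square$\medskip}

\def\End{\mathop{\rm End}\nolimits}
\def\Aut{\mathop{\rm Aut}\nolimits}
\def\cc{\mathcal{C}}
\def\dd{\mathcal{D}}
\def\bb{\mathcal{B}}
\def\ee{\mathcal{E}}
\def\N{\mathcal{N}}
\def\hc{\widehat{\cc}}
\def\hd{\widehat{\dd}}

\begin{document}
\sf

\title{Galois coverings, smash extensions and virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cibils and Solotar proved that, for a finite group, Galois coverings and smash extensions of categories over a field agree up to Morita equivalence. We find the exact range of this theorem. A covering which is Morita equivalent to a smash extension must have enough invariant objects, a condition which always holds for finite groups. We prove that this condition is sufficient for all coverings with group $G$ if and only if $G$ is virtually free. More precisely, $n\times n$ matrices turn every crossed product by $G$ into a smash product if and only if $G$ has a free subgroup of index dividing $n$. We also characterise the groups for which the condition is sufficient when morphism spaces are finite dimensional.
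\end{abstract}

\section{\sf Introduction}

Let $k$ be a field. A $k$-category $\cc$ is a small category whose morphism sets ${}_y\cc_x$, from $x$ to $y$, are vector spaces and whose composition is bilinear. An action of a group $G$ on $\cc$ leads to two familiar functors. If the action is free on objects, there is the Galois covering $\cc\to\cc/G$. If on the contrary every object is fixed, then $\cc$ is a $kG$-module category and there is the smash extension $\cc\to\cc\#kG$. Cibils and Solotar proved in \cite{ciso} that for finite $G$ each Galois covering becomes a smash extension after replacing its two categories by Morita equivalent ones, and conversely. Our purpose is to determine for which groups and for which coverings this remains true.

The duality of Cohen and Montgomery \cite{como}, which lies behind their theorem, has been extended to infinite groups several times. This was done for rings by Quinn \cite{qu} and Beattie \cite{be}, for categories by Cibils and Marcos \cite{cima}, and as a $2$-equivalence by Asashiba \cite{as}. These extensions use infinite matrices or rings without unit, or else they let the group move the objects. They do not produce a Morita equivalent smash extension. Infinite matrices also occur in the stabilisation trick of Packer and Raeburn \cite{para} for $C^*$-algebras. Closest to our question is the work of Haefner. He found a strongly graded ring which is not graded equivalent to a skew group ring \cite{ha1}, and he decided when a strongly graded ring with Azumaya or semiperfect identity component is graded equivalent to a crossed product \cite{ha2}.

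For an infinite group there is an obstruction. Call a finitely generated projective $\cc$-module \emph{invariant} if it is isomorphic to all its translates. Say that a covering has \emph{enough invariant objects} if each representable module is a direct summand of an invariant one. For finite $G$ this is automatic, since we can add the translates. For any $G$ it holds for every covering which is Morita equivalent to a smash extension.

Our main result, Theorem \ref{main}, is that \emph{the Galois coverings with group $G$ having enough invariant objects coincide with the smash extensions, up to Morita equivalence, if and only if $G$ is virtually free}. Recall that virtually free means having a free subgroup of finite index. No finite generation is assumed and the field is arbitrary. When $G$ is virtually free, the Morita equivalences that we construct are compatible with the functors and with the gradings. When it is not, we exhibit a covering whose base is not Morita equivalent to any smash product by $G$, even if gradings and functors are ignored.

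We also obtain the optimal size of the matrices involved. By Theorem \ref{size}, $M_n(\bb)$ is a smash product for every crossed product $\bb$ by $G$ exactly when $G$ has a free subgroup of index dividing $n$. The least such $n$ is the least common multiple of the orders of the finite subgroups. In particular the size $|G|$ which appears in \cite{ciso} cannot be lowered for any finite group.

The positive half rests on an argument from Clifford theory. We split a group extension over a free subgroup and then induce. The correspondence between such splittings and extensions of modules is due to Dade \cite{da}. The problem of extending a multiple of an invariant module has been studied for group schemes by Parshall and Scott \cite{pasc}, under the name of numerical stability. The main new step is the converse. We prove in Theorem \ref{rigid} that if $M_m(kF)$, with $F$ a free group, is isomorphic to a skew group algebra of $G$, then $G$ has a free subgroup of index dividing $m$. The proof produces an action of $G$ on a tree, through the almost stability theorem of Dicks and Dunwoody \cite{didu,didu2}, and bounds the stabilisers by comparing ranks of idempotents.

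The introduction of \cite{ciso} asks which coverings correspond to Hopf Galois extensions with a normal basis and a non trivial cocycle. For group algebras we answer this in Corollary \ref{sigma}: they are the Galois coverings with enough invariant objects. We do not treat other Hopf algebras.

Finally, more groups become admissible if the covering category is required to have finite dimensional morphism spaces. We characterise them over any field in Section \ref{homfinite}. Over a finite field they are the groups all of whose extensions by finite groups split over a subgroup of finite index. The facts on trees that we need are gathered in the Appendix.

\section{\sf Invariant and linearisable objects}

All functors, equivalences and algebra isomorphisms are $k$-linear. The \emph{completion} $\hc$ of a $k$-category $\cc$ is obtained by adding finite direct sums and then images of idempotents. Functors, modules and group actions extend from $\cc$ to $\hc$. The Yoneda functor $X\mapsto{}_X\hc_{-}$ is an equivalence from $\hc$ to the finitely generated projective right $\cc$-modules. Two categories are Morita equivalent if and only if their completions are equivalent, see \cite[Appendix]{ciso}. We will use the following standard fact.

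\begin{itemize}
\item[$(*)$] A fully faithful functor induces an equivalence of completions if each object of its target is a direct summand of a finite direct sum of objects of its image.
\end{itemize}

\begin{defi}
Two functors $\Phi:\cc\to\bb$ and $\Psi:\dd\to\ee$ are \emph{Morita equivalent} if there are equivalences $\alpha:\hc\to\hd$ and $\beta:\widehat\bb\to\widehat\ee$ such that $\beta\widehat\Phi\cong\widehat\Psi\alpha$.
\end{defi}

Let $\cc$ be a $G$-$k$-category, that is a $k$-category on which $G$ acts by automorphisms. The \emph{skew category} $\cc[G]$ of \cite{cima} has the same objects as $\cc$. It is $G$-graded, and its morphisms of degree $s$ from $x$ to $y$ are the pairs $(f,s)$ with $f\in{}_y\cc_{sx}$. Composition is given by
$$(g,t)(f,s)=(g\,t(f),ts).$$
Let $\iota:\cc\to\cc[G]$ be the functor $f\mapsto(f,1)$. If $G$ fixes the objects, then $\cc[G]=\cc\#kG$ and $\iota$ is the smash extension. If $G$ acts freely on the objects, then $(f,s)\mapsto[f]$ is an equivalence $\cc[G]\to\cc/G$ by \cite[Section 2]{cima}, and it carries $\iota$ to the Galois covering. Hence both kinds of functors can be studied through $\iota$.

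\begin{defi}
An object $X$ of $\hc$ is \emph{invariant} if $sX\cong X$ for all $s\in G$. A \emph{linearisation} of $X$ over a subgroup $L$ is a family of isomorphisms $\lambda_s:sX\to X$, for $s\in L$, such that
$$\lambda_{ts}=\lambda_t\,t(\lambda_s).$$
If one exists over $G$ we call $X$ \emph{linearisable}. We say that $\cc$ has \emph{enough} invariant (respectively linearisable) objects if each object of $\cc$ is a direct summand of an invariant (respectively linearisable) object of $\hc$.
\end{defi}

Both classes of objects are closed under finite direct sums. If $X$ is invariant, the pairs $(\varphi,s)$ with $\varphi:sX\to X$ an isomorphism form a group $E(X)$. It consists of the homogeneous automorphisms of $X$ in the skew category $\hc[G]$ of $\hc$. The degree gives an exact sequence
\begin{equation}\label{ext}
1\longrightarrow\Aut X\longrightarrow E(X)\longrightarrow G\longrightarrow1,
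\end{equation}
and a linearisation over $L$ is the same as a splitting over $L$.

\begin{ejem}\label{orbit}
If the translates of an object $x$ fall into finitely many isomorphism classes, the direct sum of representatives is invariant and has $x$ as a summand. In particular $\cc$ has enough invariant objects whenever $G$ is finite.
\end{ejem}

Let $\bb$ be a $G$-graded category. Its Galois covering $\bb\#G\to\bb$ is described in \cite[Section 3]{cima}. The objects of $\bb\#G$ are the pairs $(x,s)$, the morphisms from $(x,s)$ to $(y,t)$ are those of ${}_y\bb_x$ of degree $t^{-1}s$, and $u(x,s)=(x,us)$. The full subcategory of $\bb\#G$ on the objects $(x,1)$ is the identity component $\bb^1$. The full subcategory of $(\bb\#G)[G]$ on the same objects is $\bb$, with its grading.

\begin{ejem}\label{crossed}
We call $\bb$ a \emph{crossed product} if each object has a homogeneous automorphism of each degree, and we then call $\bb^1\to\bb$ a \emph{crossed product extension}. With one object these are the usual crossed products $A\#_\sigma kG$. Smash extensions are examples.

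In this case $(x,s)\cong(x,1)$ for all $s$. Hence all the objects of $\bb\#G$ are invariant, and by $(*)$ the covering $\bb\#G\to\bb$ is Morita equivalent to $\bb^1\to\bb$.
\end{ejem}

The next lemma is a categorical form of Dade's criterion \cite{da}.

\begin{lem}\label{dade}
An object $X$ of $\hc$ is linearisable if and only if the right $\cc$-module ${}_X\hc_{-}$ is the restriction of a right $\cc[G]$-module.
\end{lem}

\begin{proof}
Given a linearisation, for $h:y\to X$ and $f:sx\to y$ put
$$h\cdot(f,s)=\lambda_{s^{-1}}\,s^{-1}(hf).$$
Both $(h\cdot(g,t))\cdot(f,s)$ and $h\cdot(g\,t(f),ts)$ are equal to $\lambda_{(ts)^{-1}}\,(ts)^{-1}(h\,g\,t(f))$. Since $\lambda_1=1$, we obtain an action of $\cc[G]$ extending that of $\cc$.

Conversely, suppose that such an action is given. The isomorphisms $j_{s,x}=(1_{sx},s):x\to sx$ of $\cc[G]$ satisfy
$$j_{s,y}\,f=s(f)\,j_{s,x}\quad\mbox{for } f\in{}_y\cc_x,\qquad j_{t,sx}\,j_{s,x}=j_{ts,x}.$$
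By the first relation, the bijections ${}_{sX}\hc_x\to{}_X\hc_x$ given by $h\mapsto s^{-1}(h)\cdot j_{s^{-1},x}$ are natural in $x$. By Yoneda's Lemma they are given by composition with an isomorphism $\lambda_s:sX\to X$. For $h:x\to tsX$, the second relation yields
\begin{align*}
\lambda_t\,t(\lambda_s)\,h&=\big(\lambda_s\,t^{-1}(h)\big)\cdot j_{t^{-1},x}\\
&=(ts)^{-1}(h)\cdot\big(j_{s^{-1},t^{-1}x}\,j_{t^{-1},x}\big)=\lambda_{ts}\,h.
\end{align*}
Hence $\lambda$ is a linearisation.
\end{proof}

\begin{obser}\label{dadealg}
Let $T$ be a crossed product algebra with identity component $A$ and object $*$. Apply the lemma to the object $(*,1)^w$ of the completion of $T\#G$. We find that the right $A$-module $A^w$ extends to a $T$-module if and only if the degree map, from the group of homogeneous units of $M_w(T)$ onto $G$, splits.
\end{obser}

\begin{prop}\label{criterion}
Let $G$ be any group and let $\cc$ be a $G$-$k$-category.
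\begin{enumerate}
\item Let $\dd$ be a full subcategory of $\hc$ whose objects are linearisable. Then $\dd$ has a $kG$-module category structure such that $\dd\#kG$ is isomorphic, as a graded category, to the full subcategory of $\hc[G]$ on the same objects. The isomorphism is the identity on $\dd$.
\item The functor $\cc\to\cc[G]$ is Morita equivalent to a smash extension with group $G$ if and only if $\cc$ has enough linearisable objects.
\end{enumerate}
\end{prop}

\begin{proof}
1. Choose a linearisation $\lambda^X$ of each object $X$ of $\dd$. For $f:X\to Y$ put $s\cdot f=\lambda^Y_s\,s(f)\,(\lambda^X_s)^{-1}$. This is an action of $G$ which fixes the objects and respects composition. The assignment $f\otimes s\mapsto(f\lambda^X_s,s)$ is bijective in each degree. It is a functor because
$$g\,(t\cdot f)\,\lambda^X_{ts}=g\,\lambda^Y_t\;t(f\lambda^X_s).$$

2. Suppose that there are enough linearisable objects, and let $\dd$ consist of all of them. We have a commutative diagram
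$$\begin{array}{ccccc}
\cc&\longrightarrow&\hc&\longleftarrow&\dd\\
\downarrow&&\downarrow&&\downarrow\\
\cc[G]&\longrightarrow&\hc[G]&\longleftarrow&\dd\#kG.
\end{array}$$
The upper functors satisfy the hypothesis of $(*)$. So do the lower ones, since they are fully faithful and the middle vertical functor is the identity on objects and preserves direct sums. Hence the outer vertical functors are Morita equivalent.

Conversely, let $(\alpha,\beta)$ be a Morita equivalence from $\iota$ to a smash extension $\dd\to\dd\#kG$. An object $d$ of $\dd$ is linearised by identity maps. By Lemma \ref{dade}, ${}_d\dd_{-}$ is the restriction of a $\dd\#kG$-module $\N$. Choose $X_d$ in $\hc$ with $\alpha X_d\cong d$. Then ${}_{X_d}\hc_{-}$ is isomorphic to the restriction of the $\cc[G]$-module $\N\circ\beta$, so $X_d$ is linearisable. Since $\alpha$ is an equivalence, each object of $\cc$ is a summand of a finite direct sum of objects $X_d$.
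\end{proof}

\begin{lem}\label{induce}
Let $L$ be a subgroup of finite index of $G$ and let $R$ be a set of representatives of the cosets $rL$, with $1\in R$. If $X$ has a linearisation over $L$, then $\bigoplus_{r\in R}rX$ is linearisable.
\end{lem}

\begin{proof}
For $s\in G$ and $r\in R$ write $sr=r'l$ with $r'\in R$ and $l\in L$. Let $\mu_s$ send the summand $srX=r'lX$ to the summand $r'X$ by $r'(\lambda_l)$. This defines an isomorphism. If $tr'=r''l'$, then $tsr=r''l'l$, and the restriction of $\mu_t\,t(\mu_s)$ to $tsrX$ is
$$r''(\lambda_{l'})\;tr'(\lambda_l)=r''\big(\lambda_{l'}\,l'(\lambda_l)\big)=r''(\lambda_{l'l}).$$
This is the restriction of $\mu_{ts}$.
\end{proof}

\begin{prop}\label{positive}
If $G$ has a free subgroup of index dividing $n$, then $X^n$ is linearisable for every invariant object $X$.
\end{prop}

\begin{proof}
Let $L$ be such a subgroup and let $m$ be its index. The sequence (\ref{ext}) splits over $L$, by lifting a basis. The object provided by Lemma \ref{induce} is isomorphic to $X^m$, since $X$ is invariant. Finally $X^n$ is a direct sum of copies of $X^m$.
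\end{proof}

\section{\sf Matrix algebras over free group algebras}

In this section $F$ is a free group of any rank. By results of Cohn \cite{co} and Lewin \cite{le}, every submodule of a free left or right $kF$-module is free. The rank of a free module is well defined, because of the augmentation $kF\to k$.

\begin{lem}\label{rank}
The algebra $T=M_m(kF)$ is hereditary. For each non zero idempotent $e$ of $T$ there is an integer $r(e)>0$ such that
$$\dim eN=\frac{r(e)}{m}\dim N$$
for every finite dimensional left $T$-module $N$.
\end{lem}

\begin{proof}
The algebra $T$ is Morita equivalent to the hereditary algebra $kF$. The image and the kernel of $e$ on $(kF)^m$ are free, of ranks $r$ and $m-r$ with $r>0$. Hence $e$ is conjugate to the sum $e_{11}+\dots+e_{rr}$ of matrix units. Now $N$ is the direct sum of the $m$ subspaces $e_{ii}N$, and these all have the same dimension.
\end{proof}

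In the next result no grading of $kF$ is given, and nothing is assumed about $\Lambda$.

\begin{teo}\label{rigid}
Let $G$ be a group and let $\Lambda$ be a $kG$-module algebra. If $\Lambda\#kG$ is isomorphic to $M_m(kF)$ with $m\geq1$, then $G$ has a free subgroup of index dividing $m$.
\end{teo}

\begin{proof}
Identify both algebras with $T$, and view $kG$ as the subalgebra $1\otimes kG$. The augmentation gives a map $T\to M_m(k)$, hence a left $T$-module $W=k^m$.

The multiplication map $kG\otimes\Lambda\to T$ is bijective, so $T$ is a free left $kG$-module. Thus projective $T$-modules are projective over $kG$. Since $T$ is hereditary, $W$ has projective dimension at most one over $kG$. By Proposition \ref{tree} of the Appendix, $G$ acts on a tree with finite vertex stabilisers. By Lemma \ref{index} it remains to prove that the order of each finite subgroup $S$ of $G$ divides $m$. Passing to Sylow subgroups, we may assume that $S$ is a $q$-group for a prime $q$.

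Suppose first that $q$ is the characteristic of $k$. Since $kG$ is free over $kS$, the module $W$ has finite projective dimension over $kS$. This algebra is self-injective and local, so $W$ is free over it. Hence $|S|$ divides $m$.

Suppose now that $q$ is invertible in $k$, so that $kS$ is semisimple. The formula
$$(a\otimes s)(w'\otimes w)=sw'\otimes(a\otimes s)w\qquad(a\in\Lambda,\ s\in G)$$
makes $W\otimes W$ a $T$-module of dimension $m^2$, on which $G$ acts diagonally. Let $e$ be a central primitive idempotent of $kS$, regarded as an idempotent of $T$. Lemma \ref{rank} gives
$$\dim eW=r(e)>0,\qquad\dim e(W\otimes W)=m\,r(e).$$
As this holds for every such $e$, the $kS$-module $W$ is faithful and $W\otimes W\cong W^m$ as $kS$-modules.

Let $\chi$ be the character of $S$ on $W$, taken in the sense of Brauer if $k$ has positive characteristic. Then $\chi^2=m\chi$, so $\chi$ takes only the values $0$ and $m$. The number $\chi(s)$ is a sum of $m$ complex roots of unity, corresponding to the eigenvalues of the semisimple operator $s$. It equals $m$ only if $s$ acts as the identity, that is only if $s=1$. Therefore
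$$\dim W^S=\frac1{|S|}\sum_{s\in S}\chi(s)=\frac m{|S|},$$
and $|S|$ divides $m$.
\end{proof}

\begin{coro}\label{rigidcat}
If $kF$ is Morita equivalent to $\dd\#kG$ for some $kG$-module category $\dd$, then $G$ is virtually free.
\end{coro}

\begin{proof}
Some object $d$ of $\dd$ is non zero. In $\dd\#kG$ its endomorphism algebra is ${}_d\dd_d\#kG$. Under the equivalence of completions, $d$ corresponds to a non zero finitely generated projective $kF$-module. This module is free of some rank $m$, so ${}_d\dd_d\#kG\cong M_m(kF)$ and Theorem \ref{rigid} applies.
\end{proof}

\section{\sf When Galois coverings are smash extensions}

Every group has a covering to which the previous section applies. Choose a surjection $\pi:F\to G$ with $F$ free, and grade $kF$ by giving degree $\pi(u)$ to each $u\in F$. Since the elements of $F$ are homogeneous units, $kF$ is a crossed product. All the objects of its Galois covering $kF\#G$ are isomorphic.

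We begin with the quantitative result. For a graded category $\bb$, the matrix category $M_n(\bb)$ has the same objects as $\bb$, its morphisms are $n\times n$ matrices, and it is graded entry by entry.

\begin{teo}\label{size}
For a group $G$ and an integer $n\geq1$ the following are equivalent.
\begin{enumerate}
\item $G$ has a free subgroup of index dividing $n$.
\item For every $G$-$k$-category $\cc$ and every invariant object $X$ of $\hc$, the object $X^n$ is linearisable.
\item For every crossed product $\bb$ by $G$, the category $M_n(\bb^1)$ has a $kG$-module category structure such that $M_n(\bb)\cong M_n(\bb^1)\#kG$ as graded categories.
\item For some free group $F$, the algebra $M_n(kF)$ is isomorphic to a smash product $\Lambda\#kG$.
\end{enumerate}
\end{teo}

\begin{proof}
Proposition \ref{positive} shows that 1 implies 2. Assume 2 and take $\cc=\bb\#G$. The objects $(x,1)^n$ are then linearisable. They span the full subcategory $M_n(\bb^1)$ of $\hc$ and the full subcategory $M_n(\bb)$ of $\hc[G]$. So 3 follows from the first part of Proposition \ref{criterion}. Applying 3 to the crossed product $kF$ gives 4. Finally 4 implies 1 by Theorem \ref{rigid}.
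\end{proof}

\begin{obser}
For virtually free $G$, these integers $n$ are exactly the multiples of the least common multiple $\ell$ of the orders of the finite subgroups. Indeed a finite subgroup acts freely on the cosets of a free subgroup, so $\ell$ divides $n$. Conversely, the proof of Theorem \ref{rigid} gives an action on a tree with finite stabilisers, and Lemma \ref{index} then gives a free subgroup of index dividing $\ell$.

Thus the least size is $1$ for a free group, $2$ for the infinite dihedral group, $12$ for $SL_2(\mathbb Z)$ and $|G|$ for a finite group. No size works for $\mathbb Z^2$ or for $\mathbb Q/\mathbb Z$.
\end{obser}

We can now prove the main result. All coverings and extensions below have group $G$.

\begin{teo}\label{main}
Let $G$ be a group.
\begin{enumerate}
\item Every smash extension is Morita equivalent to a Galois covering. Every Galois covering which is Morita equivalent to a smash extension has enough invariant objects.
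\item If $G$ is virtually free, every Galois covering with enough invariant objects is Morita equivalent to a smash extension.
\item If $G$ is not virtually free, there is a Galois covering $\cc\to\bb$, all of whose objects are invariant, such that $\bb$ is not Morita equivalent to $\dd\#kG$ for any $kG$-module category $\dd$.
\end{enumerate}
\end{teo}

\begin{proof}
The first assertion of 1, which is already in \cite{ciso}, is a case of Example \ref{crossed}. The second follows from Proposition \ref{criterion}, since linearisable objects are invariant.

For 2, let $n$ be the index of a free subgroup. If $x$ is a summand of an invariant object $X$, it is also a summand of $X^n$, which is linearisable by Proposition \ref{positive}. We conclude by Proposition \ref{criterion}.

For 3, take the covering $kF\#G\to kF$ and apply Corollary \ref{rigidcat}.
\end{proof}

By Example \ref{orbit}, the theorem of Cibils and Solotar is the finite case of 1 and 2. For no infinite group can the hypothesis on invariant objects be dropped.

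\begin{prop}\label{finite}
All Galois coverings with group $G$ are Morita equivalent to smash extensions if and only if $G$ is finite.
\end{prop}

\begin{proof}
Only the necessity remains. Let $G$ be infinite. A non zero object of a category $\dd\#kG$ has an infinite dimensional endomorphism algebra. Hence $\dd\#kG$ is not Morita equivalent to any non zero category $\bb$ with finite dimensional morphism spaces. Now give such a category any $G$-grading, for instance the trivial one, and consider $\bb\#G\to\bb$.
\end{proof}

The proof shows in particular that coverings with infinite group of a finite dimensional algebra are never Morita equivalent to smash extensions. On the other hand, if cocycles are allowed then no restriction on the group is needed.

\begin{coro}\label{sigma}
For every group $G$, crossed product extensions and Galois coverings with enough invariant objects coincide up to Morita equivalence. They coincide with smash extensions if and only if $G$ is virtually free.
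\end{coro}

\begin{proof}
Example \ref{crossed} gives a covering for each crossed product extension. Conversely, let $\cc$ have enough invariant objects, and let $\ee$ be the full subcategory of $\hc[G]$ on the invariant objects. By (\ref{ext}) it is a crossed product. The diagram in the proof of Proposition \ref{criterion}, with $\ee^1\to\ee$ as its right column, is a Morita equivalence. The last assertion is Theorem \ref{main}.
\end{proof}

\section{\sf Finite dimensional morphism spaces}\label{homfinite}

We call a covering $\cc\to\bb$ \emph{Hom-finite} if the morphism spaces of $\cc$ are finite dimensional. Then $\hc$ is a Krull--Schmidt category. The coverings $kF\#G\to kF$ are generally not Hom-finite, and for Hom-finite coverings the answer depends on the field. We say that $G$ is \emph{$k$-admissible} if every Hom-finite Galois covering with group $G$ and enough invariant objects is Morita equivalent to a smash extension.

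The proof below lifts a splitting through the layers of a radical. This is a classical method, used in related settings in \cite{pasc,ruwe}.

\begin{teo}\label{admissible}
A group $G$ is $k$-admissible if and only if each subgroup $S$ of finite index satisfies the following two conditions.
\begin{itemize}
\item[(A)] Every crossed product of $S$ over a finite dimensional division $k$-algebra has a non zero finite dimensional module.
\item[(B)] For every finite dimensional $kS$-module $V$ and every $\gamma\in H^2(S,V)$, there is a non zero finite dimensional $kS$-module $W$ such that $\gamma\otimes1_W=0$ in $H^2(S,V\otimes\End_kW)$.
\end{itemize}
\end{teo}

\begin{proof}
Suppose that $G$ is $k$-admissible. Let $T$ be a crossed product of $S$ over a finite dimensional local algebra $A$. Regard $T$ as $G$-graded, with zero components outside $S$. The category $\cc=T\#G$ is Hom-finite and has finitely many isomorphism classes of objects. By Example \ref{orbit} and Proposition \ref{criterion}, the object $x=(*,1)$ is a summand of a linearisable object $Y$. By Lemma \ref{dade}, ${}_Y\hc_x$ is a right $T$-module. Over $A$ it is non zero, finitely generated and projective, hence isomorphic to some $A^w$ with $w\geq1$. Taking for $A$ a division algebra gives (A).

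For (B) take $A=k\oplus V$ with $V^2=0$, and represent $\gamma$ by a normalised cocycle. Let $T=\bigoplus_{s\in S}Au_s$, with
$$u_sa=s(a)u_s,\qquad u_tu_s=(1+\gamma(t,s))u_{ts}.$$
By Remark \ref{dadealg} there is a homomorphism from $S$ to the homogeneous units of $M_w(T)$ which preserves degrees. Write it as $s\mapsto(1+b_s)\rho(s)u_s$, with $\rho(s)\in GL_w(k)$ and $b_s\in V\otimes M_w(k)$. Multiplicativity says that $\rho$ is a representation $W$ of $S$ and that
$$b_{ts}=b_t+t\cdot b_s+\gamma(t,s)\otimes1_W,$$
where $S$ acts diagonally on $V\otimes\End_kW$. This proves (B).

Conversely, assume (A) and (B), and let $\cc$ be Hom-finite with enough invariant objects. By Proposition \ref{criterion} it suffices to show that each indecomposable summand $X$ of an object of $\cc$ is a summand of a linearisable object. All the translates of $X$ are summands of one invariant object. Hence $S=\{s\in G\mid sX\cong X\}$ has finite index. The endomorphism algebra $T$ of $X$ in $\hc[S]$ is a crossed product of $S$ over the local algebra $A=\End X$. Let $J$ be the radical of $A$, let $E_w$ be the group of homogeneous units of $M_w(T)$, and consider its normal subgroups $N_w^i=1+M_w(J^i)$.

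We claim that for each $i\geq1$ there is some $w\geq1$ such that $E_w/N_w^i\to S$ splits. The group $E_w/N_w^1$ consists of the homogeneous units of $M_w(T/JT)$, and $T/JT$ is a crossed product over the division algebra $A/J$. So the case $i=1$ follows from (A) and Remark \ref{dadealg}. The side of the module in (A) is immaterial, by duality.

Given a splitting modulo $N_w^i$, lift it to elements $v_s\in E_w$. Conjugation by the $v_s$ makes $V=M_w(J^i/J^{i+1})$ a finite dimensional $kS$-module. The elements $v_tv_sv_{ts}^{-1}-1$ define a cocycle $\gamma$ with values in $V$. Let $\rho:S\to GL_d(k)$ be a representation $W$ as in (B). The elements $v_s\otimes\rho(s)$ of $E_{wd}$ give a splitting modulo $N_{wd}^i$, and their cocycle is $\gamma\otimes1_W$. Since it is a coboundary, we can multiply them by elements of $N_{wd}^i$ to obtain a splitting modulo $N_{wd}^{i+1}$. This proves the claim.

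As $J$ is nilpotent, some $X^w$ has a linearisation over $S$. By Lemma \ref{induce} it is a summand of a linearisable object.
\end{proof}

\begin{coro}
\begin{enumerate}
\item Let $k$ be algebraically closed of characteristic zero. Then $G$ is $k$-admissible if and only if $H^2(G,V)=0$ for all finite dimensional $kG$-modules $V$ and, for each subgroup $S$ of finite index, every class in $H^2(S,k^\times)$ comes from a finite dimensional projective representation.
\item Let $k$ be finite. Then $G$ is $k$-admissible if and only if every extension of $G$ with finite kernel splits over a subgroup of finite index.
\end{enumerate}
\end{coro}

\begin{proof}
1. Here the crossed products in (A) are the twisted group algebras of $S$, whose modules are the projective representations. The trace $\End_kW\to k$ sends $\gamma\otimes1_W$ to $(\dim W)\gamma$, so (B) says that $H^2(S,V)=0$. By Shapiro's Lemma it is enough to require this for $S=G$.

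2. If $\cc$ is Hom-finite and $X$ is invariant, the kernel of (\ref{ext}) is finite. So the condition is sufficient, by Lemma \ref{induce} and Proposition \ref{criterion}.

Conversely, let $G=E/N$ with $N$ finite. Then $kE$ is a crossed product of $G$ over $kN$. If $G$ is $k$-admissible, the object $x=(*,1)$ of $\cc=kE\#G$ is a summand of a linearisable object $Y$. The right $kE$-module ${}_Y\hc_x$ is a finite set, and it contains $kN$ as a $kN$-submodule. The kernel of the action of $E$ therefore has finite index and meets $N$ trivially. The extension splits over the image of this kernel in $G$.
\end{proof}

\begin{ejem}
An extension of a virtually polycyclic group with finite kernel is virtually polycyclic, so it has a torsion free subgroup of finite index. Hence virtually polycyclic groups are admissible over every finite field. On the other hand $\mathbb Z^2$ is admissible over no field of characteristic zero, since $H^2(\mathbb Z^2,k)\neq0$ and the trace argument shows that (B) fails.
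\end{ejem}

\section{\sf Appendix: groups acting on trees}

Actions on trees are without inversion of edges. We use the following consequence of the almost stability theorem \cite[Theorem III.8.5]{didu}. It is the case of projective $kG$-modules in \cite[Corollary 5.6]{didu2}.

\begin{teo}[Dicks and Dunwoody]\label{dd}
Let $M$ be a $kG$-module, $P$ a projective submodule and $v\in M$. If the coset $v+P$ is stable under $G$, then there is a $G$-tree whose vertex set is the $G$-set $v+P$.
\end{teo}

For $W=k$ the next statement is part of Dunwoody's theorem on groups of cohomological dimension one. Our argument adapts the proof of that case given in \cite[Section 5]{didu2}.

\begin{prop}\label{tree}
If $kG$ has a non zero finite dimensional module $W$ of projective dimension at most one, then $G$ acts on a tree with finite vertex stabilisers.
\end{prop}

\begin{proof}
Tensor products carry the diagonal action. Recall that the tensor product of a free $kG$-module with any module is free, so that the same holds for projective modules. Let $I$ be the augmentation ideal of $kG$. The exact sequence
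$$0\longrightarrow I\otimes W\longrightarrow kG\otimes W\longrightarrow W\longrightarrow0$$
and the hypothesis show that $I\otimes W$ is projective. Hence so is the submodule
$$P=I\otimes\End_kW\cong(I\otimes W)\otimes W^*$$
of $M=kG\otimes\End_kW$. Put $v=1\otimes1_W$. Then $sv-v=(s-1)\otimes1_W$ lies in $P$, so $v+P$ is stable. By Theorem \ref{dd} it is the vertex set of a $G$-tree.

The augmentation sends every element of $v+P$ to $1_W\neq0$. A vertex is therefore a non zero sum $\sum_ss\otimes\varphi_s$. Its stabiliser acts freely, by left translation, on the finite non empty set $\{s\mid\varphi_s\neq0\}$, and so it is finite.
\end{proof}

The last lemma is classical, see \cite[II.2.6]{se} for finite quotient graphs. We include the proof because we need arbitrary graphs and the precise index.

\begin{lem}\label{index}
Let $G$ act on a tree with finite vertex stabilisers whose orders divide $m$. Then $G$ has a free subgroup of index dividing $m$.
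\end{lem}

\begin{proof}
By the structure theorem of Bass and Serre \cite[I.5.4]{se}, $G$ is the fundamental group of a graph of groups with respect to a maximal subtree. Each vertex stabiliser is conjugate to one of the vertex groups $G_v$. Let $\ell$ be the least common multiple of the orders $|G_v|$, which divides $m$, and let $\Omega$ be a set with $\ell$ elements.

Each $G_v$ can act freely on $\Omega$, and two free actions of a finite group on $\Omega$ are conjugate by a permutation. Consequently a free action of a subgroup of $G_v$ extends to a free action of $G_v$. Proceeding outwards from a root of the maximal subtree, choose free actions of all the $G_v$ which agree on the edge groups of that subtree. Each remaining edge group now has two free actions on $\Omega$. Send the stable letter of that edge to a permutation which conjugates one into the other. The defining relations of $G$ hold, so $G$ acts on $\Omega$, and every vertex stabiliser acts freely.

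The size of an orbit is divisible by each $|G_v|$, so the action is transitive. The stabiliser of a point of $\Omega$ has index $\ell$ and meets each vertex stabiliser trivially. It acts freely on the tree, hence it is free \cite[I.3.3]{se}.
\end{proof}

\end{document}
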